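\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

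\begin{document}

\title[$\A^1$-homotopies and singularities of fibrations]{$\A^1$-homotopy invariance of the singularities of rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\A^1$-homotopy type of a smooth projective variety of any dimension determines the \'etale local structure of its maximal rationally connected fibration at every point, including critical points and points of indeterminacy. Given the dimension, the sheaf of naive or of genuine $\A^1$-connected components already suffices. Moreover, an $\A^1$-weak equivalence matches up the strata along which the singularity is constant, and corresponding strata are again $\A^1$-weakly equivalent. It follows that smoothness of the Albanese morphism, the existence of a holomorphic one-form without zeros, and the property of being a Mori fibre space over a non-uniruled base are $\A^1$-homotopy invariants. We also determine the smooth projective varieties whose universal $\A^1$-invariant quotient is a smooth scheme.
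\end{abstract}

\maketitle

\section{Introduction}

How much of the geometry of a smooth projective variety $X$ survives in the $\A^1$-homotopy category $\cH(k)$? This question underlies the classification programme of Asok and Morel \cite{AM}. The first invariants to examine are the sheaf $\pi_0^{\A^1}(X)$ of genuine $\A^1$-connected components and its naive counterpart $\cS(X)$.

Over fields, the sections of both sheaves are $R$-equivalence classes \cite[Theorem 2.4.3]{AM}. They carry only birational information, such as the birational class of the base of the maximal rationally connected (MRC) fibration $X\rat B$ of \cite{Campana,KMM}. For a surface birationally ruled over a curve $C$ of positive genus, it was expected that $\pi_0^{\A^1}(X)$ is simply $C$ \cite[Remark 1.13]{Morel}. Balwe and Sawant \cite{BS1,BS2} studied homotopies of henselian local schemes in such surfaces and found that this fails as soon as $X\to C$ has a singular fibre. Their analysis depends on an explicit description of the blowups that produce $X$ from a minimal model. No such description is available in higher dimensions, where the MRC fibration can have very complicated singularities and need not be a morphism.

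We show that, in every dimension, the $\A^1$-homotopy type remembers all of these singularities. Let $k$ be algebraically closed. We say that rational maps $f\colon X\rat B$ and $g\colon Y\rat B$ have \emph{the same type} at closed points $x$ and $y$ if $(X,x)$ and $(Y,y)$ have a common \'etale neighbourhood on which $f$ and $g$ agree. The connected components of the loci of constant type are called the \emph{strata} of $f$. They are smooth locally closed subvarieties (Proposition \ref{prop strata}). For example, if $f$ is a morphism, then a connected fibre along which $f$ is smooth is a stratum, and so is an isolated critical point. We write $\Sigma(f)$ for the set of strata, topologized as a quotient of $X(k)$.

\begin{introtheorem}\label{thm main}
Let $X$ and $Y$ be smooth projective varieties over an algebraically closed field $k$, and let $f\colon X\rat B$ be a dominant rational map to a non-uniruled projective variety. Every isomorphism $X\simeq Y$ in $\cH(k)$ determines a dominant rational map $g\colon Y\rat B$ and a homeomorphism
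\[
\Sigma(f)\longrightarrow\Sigma(g),\qquad A\longmapsto A',
\]
with the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item For all closed points $x\in A$ and $y\in A'$, the maps $f$ and $g$ have the same type at $x$ and $y$.
\item The varieties $A$ and $A'$ are isomorphic in $\cH(k)$. The same holds for corresponding open unions of strata.
\item If $f$ is a morphism, then so is $g$, and the smooth loci of $f$ and $g$ are isomorphic in $\cH(B)$.
\item If $k$ has characteristic $0$ and $f$ is the MRC fibration of $X$, then $g$ is the MRC fibration of $Y$.
\end{enumerate}
\end{introtheorem}

Much of this needs only the connected components. If $\dim X=\dim Y$, then an isomorphism $\pi_0^{\A^1}(X)\simeq\pi_0^{\A^1}(Y)$, or $\cS(X)\simeq\cS(Y)$, is enough to produce $g$ and the homeomorphism and to give (a) and (d).

Theorem \ref{thm main} shows that a number of biregular properties are $\A^1$-homotopy invariants.

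\begin{introtheorem}\label{thm applications}
Let $X$ and $Y$ be $\A^1$-weakly equivalent smooth projective varieties over an algebraically closed field of characteristic $0$.
\begin{enumerate}[label=$(\alph*)$]
\item Let $B$ be a non-uniruled projective variety. If $X$ has a morphism onto $B$ which is smooth, or flat, or a Mori fibre space, then $Y$ has one of the same kind. In the smooth case, the fibres over each point of $B$ are $\A^1$-weakly equivalent.
\item The spaces $H^0(X,\Omega^1_X)$ and $H^0(Y,\Omega^1_Y)$ are identified in such a way that corresponding forms have \'etale locally isomorphic zero schemes. In particular, $X$ has a one-form without zeros if and only if $Y$ does, and the Albanese morphism of $X$ is smooth if and only if that of $Y$ is.
\item If $X$ is not uniruled, then $X$ and $Y$ are isomorphic. If the MRC fibration of $X$ has relative dimension $1$, then they are birational.
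\end{enumerate}
\end{introtheorem}

Classical topology is much worse at detecting critical points. The conjectures of Fern\'andez de Bobadilla--Koll\'ar and of Kotschick, which proposed topological criteria for smoothness of a projective morphism and for the existence of a one-form without zeros, have recently been disproved \cite{SW,CKSW}.

Our last result extends to all dimensions the dichotomy between minimal and non-minimal ruled surfaces. Let $\cL(X)=\varinjlim_n\cS^n(X)$ be the universal $\A^1$-invariant quotient of $X$, constructed in \cite{BHS}.

\begin{introtheorem}\label{thm representable}
For a smooth projective variety $X$ over an algebraically closed field of characteristic $0$, the following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item The sheaf $\cL(X)$ is represented by a smooth variety.
\item There is a smooth morphism from $X$ onto a smooth proper variety $B$ containing no rational curves, whose fibre over every point $b\in B$ is $\A^1$-connected over $\kappa(b)$.
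\end{enumerate}
In this case $\cL(X)=B$. These conditions hold whenever $\pi_0^{\A^1}(X)$ or $\cS(X)$ is represented by a smooth variety.
\end{introtheorem}

These results have two limitations. Theorem \ref{thm main} gives no information when $X$ is rationally connected, since $B$ is then a point. Also, we do not prove that (ii) implies representability of $\pi_0^{\A^1}(X)$ itself.

The key step is Theorem \ref{thm rigidity}: no $\A^1$-homotopy of an \'etale neighbourhood of a point can move that point out of its stratum. Its proof combines two ideas. The first is a dimension count, given in Section \ref{sec components}. It extends to arbitrary codimension the observation of Balwe and Sawant \cite[Section 3]{BS1} that a Cartier divisor supported in the closed fibre of $\A^1_U$, for $U$ a trait, is empty or fills that fibre. The second is a comparison of orbit closures in jet spaces, given in Section \ref{sec singularities}. The material there is an adaptation to rational maps of the theory of isosingular loci of Ephraim \cite{Ephraim} and Chiu--Hauser \cite{CH}. We prove Theorem \ref{thm rigidity} in Section \ref{sec rigidity} and deduce the main results in Section \ref{sec proofs}. We do not use the computations of \cite{BS1,BS2}. For work in the opposite direction, computing $\A^1$-homotopy types of affine surfaces from their degenerate fibres, see \cite{CMR}.

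\section{$\A^1$-connected components and closed subsets}\label{sec components}

The field $k$ is algebraically closed, of any characteristic unless stated otherwise. Varieties are integral and separated. For a scheme $V$, we write $Sm/V$ for the category of smooth separated $V$-schemes of finite type, with the Nisnevich topology. Sheaves are extended to essentially smooth schemes by continuity.

For a sheaf of sets $\mathcal F$ on $Sm/k$, let $\cS(\mathcal F)$ be the sheafification of the presheaf of $\A^1$-chain homotopy classes of sections of $\mathcal F$, and put $\cL(\mathcal F)=\varinjlim_n\cS^n(\mathcal F)$. We use two known facts about $X\in Sm/k$.

\begin{enumerate}[label=(L\arabic*)]
\item The sheaf $\cL(X)$ is $\A^1$-invariant, and $X\to\cL(X)$ is the universal morphism to an $\A^1$-invariant sheaf. It factors as a composite of epimorphisms
\[
X\to\cS(X)\to\pi_0^{\A^1}(X)\to\cL(X).
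\]
See \cite[Section 2]{BHS}. Consequently $\cL(X)=\cL(\cS(X))=\cL(\pi_0^{\A^1}(X))$, and $\cL(X)$ is functorial for morphisms in $\cH(k)$.
\item If $X$ is proper and $F/k$ is a finitely generated field extension, then the sections of $\cS(X)$, $\pi_0^{\A^1}(X)$ and $\cL(X)$ over $\Spec F$ all equal $X(F)/R$. Here two points are $R$-equivalent if they are joined by a chain of morphisms $\PP^1_F\to X$. See \cite[Theorem 2.4.3]{AM} and \cite[Theorem 3.9]{BHS}.
\end{enumerate}

\begin{notation}
For $\alpha\colon V\to X$ in $Sm/k$, we write $[\alpha]$ for its class in $\cL(X)(V)$, and $\alpha\sim\beta$ if $[\alpha]=[\beta]$. Naively or genuinely homotopic morphisms are equivalent in this sense. For $s\in\cL(X)(V)$, let $X_s$ be the sheaf on $Sm/V$ given by
\[
X_s(W)=\{h\colon W\to X \mid [h]=s|_W\}.
\]
\end{notation}

\begin{lemma}\label{lem constant}
Let $\cG$ be an $\A^1$-invariant sheaf of sets on $Sm/V$. Every morphism $\chi\colon X_s\to\cG$ is constant on $X_s(V)$.
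\end{lemma}

\begin{proof}
Let $E_n(W)\subset\cS^n(X)(W)$ be the preimage of $s|_W$. The $E_n$ are sheaves on $Sm/V$, with $E_0=X_s$, and the maps $E_n\to E_{n+1}$ are epimorphisms. Suppose that $\chi$ factors through $E_n$. Two sections of $E_n$ with the same image in $E_{n+1}$ are locally joined by a chain of homotopies $H\in\cS^n(X)(W\times\A^1)$. Since $\cL(X)$ is $\A^1$-invariant, each $H$ in the chain lies in $E_n(W\times\A^1)$. Since $\cG$ is $\A^1$-invariant, the two ends of $H$ have the same image in $\cG$. So $\chi$ factors through $E_{n+1}$, and by induction through every $E_n$. Any two elements of $X_s(V)$ become equal in some $E_n(V)$.
\end{proof}

\begin{lemma}\label{lem trapped}
Let $Z\subset X$ be a closed subset of pure codimension $c$, let $v\in V$ be a point of codimension $c$, and let $s\in\cL(X)(V)$. Assume that, for all $W\in Sm/V$ and $h\in X_s(W)$, no point of $h^{-1}(Z)$ lies over a generization of $v$ other than $v$. Then for $\alpha,\beta\in X_s(V)$ we have $\alpha(v)\in Z$ if and only if $\beta(v)\in Z$.
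\end{lemma}

\begin{proof}
Let $h\in X_s(W)$, and let $\zeta$ be the generic point of an irreducible component of $h^{-1}(Z)$ that meets the fibre $W_v$. Since $X$ is smooth, $\zeta$ has codimension at most $c$ in $W$. It lies over a generization of $v$, hence over $v$. By flatness, its codimension in $W$ is $c$ plus its codimension in $W_v$. So $\zeta$ is a generic point of $W_v$. As $W_v$ is regular, it follows that $h^{-1}(Z)\cap W_v$ is open and closed in $W_v$.

Let $\cG(W)$ be the set of open and closed subsets of $W_v$. This is an $\A^1$-invariant sheaf on $Sm/V$, and $h\mapsto h^{-1}(Z)\cap W_v$ is a morphism $X_s\to\cG$. Apply Lemma \ref{lem constant}.
\end{proof}

\section{Preliminaries on singularities of rational maps}\label{sec singularities}

In this section, $V$ and $V'$ are smooth $k$-schemes of pure dimension $n$, equipped with rational maps $\gamma$ and $\gamma'$ to $\PP^M$. Types and strata are defined as in the introduction.

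\begin{notation}
\hspace{1cm}
\begin{enumerate}
\item Near a point of $V$, the map $\gamma$ is given by a tuple $\mathbf a=(a_0,\dots,a_M)$ of regular functions whose common zero locus has codimension at least $2$. We call it a \emph{reduced tuple}. It is unique up to a unit, because the local rings of $V$ are factorial.
\item For $N\geq1$, put $R_N=k[t_1,\dots,t_n]/(t_1,\dots,t_n)^{N+1}$. The algebraic group $G_N=R_N^\times\rtimes\Aut(R_N)$ acts on the affine space $J_N=R_N^{M+1}$ by $(u,\sigma)\cdot\mathbf a=u\,\sigma(\mathbf a)$.
\item For $v\in V(k)$, a reduced tuple and a system of local coordinates give an element of $J_N$. Its orbit is independent of the choices and is denoted by $O_N(v)$.
\end{enumerate}
\end{notation}

An orbit is open in its closure. In particular, two orbits with the same closure are equal.

\begin{lemma}\label{lem jets}
Let $v\in V(k)$ and $v'\in V'(k)$.
\begin{enumerate}[label=$(\alph*)$]
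\item If a morphism $(V,v)\to(V',v')$ pulls back a reduced tuple of $\gamma'$ to a reduced tuple of $\gamma$, then $O_N(v)\subset\overline{O_N(v')}$ for all $N$.
\item For an orbit $O\subset J_N$, the set $K(O)=\{w\in V(k)\mid O_N(w)\subset\overline O\}$ is closed, and $\{w\mid O_N(w)=O\}$ is open in $K(O)$.
\item The maps $\gamma$ and $\gamma'$ have the same type at $v$ and $v'$ if and only if $O_N(v)=O_N(v')$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The morphism induces a local endomorphism of $R_N$. Such endomorphisms form an affine space in which the automorphisms are dense.

(b) On an open subset of $V$ carrying \'etale coordinates and a reduced tuple, Taylor expansion defines a morphism to $J_N$. The two sets are the preimages of $\overline O$ and $O$.

(c) One direction is clear. For the other, choose reduced tuples $\mathbf a$, $\mathbf a'$ and local coordinates. Let $T_N\subset G_N(k)$ be the set of elements taking the $N$-jet of $\mathbf a'$ to that of $\mathbf a$. It is a coset of a closed subgroup. Hence, for fixed $N$, the images of the $T_{N'}$ with $N'\geq N$ form a decreasing sequence of nonempty closed subsets of $T_N$, which must stabilize. Therefore $\varprojlim T_N$ is nonempty.

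We obtain an isomorphism $\sigma\colon\widehat\cO_{V',v'}\to\widehat\cO_{V,v}$ and a unit $u$ with $\sigma(\mathbf a')=u\mathbf a$. This is an $\widehat\cO_{V,v}$-point of the $V$-scheme defined in a neighbourhood of $\{(v,v')\}\times\mathbb G_m$ in $V\times V'\times\mathbb G_m$ by the equations $\mathbf a'=u\mathbf a$. By Artin approximation \cite[Theorem 1.10]{Artin}, that scheme has a point over an \'etale neighbourhood $(W,w)$ of $v$ which agrees with the formal one modulo $\mathfrak m_w^2$. The resulting morphism $(W,w)\to(V',v')$ is \'etale at $w$, and $\gamma$ and $\gamma'$ agree on $W$.
\end{proof}

\begin{proposition}\label{prop strata}
The stratum of a point $v\in V(k)$ is the set of closed points of a smooth locally closed subvariety. It is open in $K(O_N(v))$ for all large $N$. Its dimension depends only on the type of $\gamma$ at $v$.
\end{proposition}

\begin{proof}
Let $I$ be the set of points of the same type as $v$. By Lemma \ref{lem jets}, it is the intersection of the decreasing sequence of locally closed sets $I_N=\{w\mid O_N(w)=O_N(v)\}$. For large $N$, the closure $C$ of $I_N$ is independent of $N$.

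We claim that $I$ contains a dense open subset of $C$. Let $C_1$ be an irreducible component of $C$, let $\Omega$ be an algebraic closure of $k(C_1)$, and let $\xi\in V(\Omega)$ be the tautological point. It lies in every $I_N$. By Lemma \ref{lem jets}(c) over $\Omega$, the points $\xi$ and $v$ of $V_\Omega$ have a common \'etale neighbourhood on which the two reduced tuples differ by a unit. These data are defined over a finitely generated $k$-algebra $\Lambda\subset\Omega$. Specializing them shows that $\xi\colon\Spec\Lambda\to C_1$ sends closed points into $I$. This morphism is dominant, which proves the claim.

Since $I\subset C$, there is a point of $I$ near which $I$ is smooth and closed in $V$. This property can be checked on an \'etale neighbourhood. Any two points of $I$ have a common \'etale neighbourhood in which the two preimages of $I$ coincide. So the property holds at every point of $I$, and $I$ is smooth and locally closed. The same argument, applied to two maps $\gamma$ and $\gamma'$, gives the statement on dimensions.

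Finally, $I$ is dense in $C$, hence open in $C$. For large $N$ we have $I\subset I_N\subset C$, so $I$ is open in $I_N$, which is open in $K(O_N(v))$. The stratum of $v$ is open in $I$.
\end{proof}

\section{The case of homotopies in a single variety}\label{sec rigidity}

Let $X$ be a smooth projective variety of dimension $n$, and let $f\colon X\rat B\subset\PP^M$ be a dominant rational map to a non-uniruled projective variety. This section is devoted to the following rigidity statement.

\begin{theorem}\label{thm rigidity}
Let $\alpha\colon V\to X$ be \'etale and let $\beta\sim\alpha$. Then, for every $v\in V(k)$, the points $\alpha(v)$ and $\beta(v)$ lie in the same stratum of $f$.
\end{theorem}

We will prove it for a larger class of morphisms $\alpha$, which is needed in the next section.

\begin{notation}
Write $f=(f_0:\dots:f_M)$, where the $f_i$ are sections of a line bundle whose common zero locus $\mathrm{Bs}$ has codimension at least $2$. Let $X_\eta$ be the generic fibre of the morphism $X\setminus\mathrm{Bs}\to B$. A morphism $\alpha\colon V\to X$, with $V$ essentially smooth, is called
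\begin{enumerate}[label=$(\alph*)$]
\item \emph{horizontal} if it sends every generic point of $V$ into $X_\eta$;
\item \emph{primitive} if it is horizontal and $\alpha^{-1}(\mathrm{Bs})$ has codimension at least $2$, so that reduced tuples of $f$ pull back to reduced tuples of $f\alpha$;
\item \emph{faithful} if it is primitive, $V\in Sm/k$ has pure dimension $n$, and $f\alpha$ and $f$ have the same type at $v$ and $\alpha(v)$ for every $v\in V(k)$.
\end{enumerate}
\'Etale morphisms are faithful. All three properties are preserved by precomposition with an \'etale morphism.
\end{notation}

\begin{lemma}\label{lem horizontal}
The scheme $X_\eta$ is proper over $k(B)$. If $\alpha\colon V\to X$ is horizontal and $\beta\sim\alpha$, then $\beta$ is horizontal and $f\beta=f\alpha$ as rational maps.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the normalization of the closure of the graph of $f$. The exceptional locus of $\Gamma\to X$ is the preimage of $\mathrm{Bs}$. Since $X$ is smooth, it is a divisor, and by Abhyankar's lemma each of its components is ruled over its image in $X$ \cite[Section VI.1]{Kollar}. The rulings are not contracted in $B$, because $\Gamma\to X\times B$ is finite. As $B$ is not uniruled, no such component dominates $B$. So $X_\eta$ is the generic fibre of $\Gamma\to B$, which is proper.

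For the second statement we may take $V=\Spec F$. By (L2), it suffices to show that if $\nu\colon\PP^1_F\to X$ sends one $F$-point into $X_\eta$, then it factors through $X_\eta$ and $f\nu$ is constant. If $f\nu$ were not constant, it would spread out to a dominant family of rational curves on $B$. So it is constant. A dense open subset of $\PP^1_F$ therefore maps into $X_\eta\otimes_{k(B)}F$. This subscheme of $X_F$ is proper, hence closed, so it contains the whole image.
\end{proof}

\begin{lemma}\label{lem primitive}
If $V\in Sm/k$, $\alpha\colon V\to X$ is primitive and $\beta\sim\alpha$, then $\beta$ is primitive.
\end{lemma}

\begin{proof}
Let $v\in V$ have codimension $1$, and let $\xi$ be the generic point of its component. Choose $i$ such that $\alpha(v)$ is not in the divisor $Z=\{f_i=0\}$. Put $s=[\alpha]$, let $h\in X_s(W)$, and let $w\in W$ lie over $\xi$. The two morphisms $\Spec\kappa(w)\to X$ induced by $h$ and by $\alpha$ are equivalent. By Lemma \ref{lem horizontal}, we have $h(w)\in X_\eta$ and $f(h(w))=f(\alpha(\xi))$. The $i$-th coordinate of this point is nonzero, so $h(w)\notin Z$. Lemma \ref{lem trapped} with $c=1$ now gives $\beta(v)\notin Z$, and hence $\beta(v)\notin\mathrm{Bs}$.
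\end{proof}

\begin{proposition}\label{prop rigidity}
Let $\alpha\colon V\to X$ be faithful and let $\beta\sim\alpha$. Then, for every $v\in V(k)$, the points $\alpha(v)$ and $\beta(v)$ lie in the same stratum of $f$.
\end{proposition}

\begin{proof}
Equip $V$ with the rational map $f\alpha$, and put $s=[\alpha]$ and $O_N=O_N(v)=O_N(\alpha(v))$. Let $D\subset V$ be the stratum of $v$, with generic point $\delta$. Let $A\subset X$ be the stratum of $\alpha(v)$, with closure $Z$. By Proposition \ref{prop strata}, $D$ and $Z$ have the same codimension. Since $\alpha$ is faithful and $D$ is connected, $\alpha(D)\subset A$. By Lemma \ref{lem jets}(b),
\begin{equation}\label{eq closure}
O_N(z)\subset\overline{O_N}\qquad\text{for all $z\in Z(k)$ and all $N$.}
\end{equation}

We check the hypothesis of Lemma \ref{lem trapped} for $Z$ and $\delta$. Let $h\in X_s(W)$, let $w$ be a closed point of $h^{-1}(Z)$, and let $v'\in V(k)$ be its image. As $W\to V$ is smooth, it has a section through $w$ over an \'etale neighbourhood $V'$ of $v'$. The composite $h'\colon V'\to W\to X$ is equivalent to $\alpha|_{V'}$. By Lemmas \ref{lem horizontal} and \ref{lem primitive}, it is primitive and $fh'=f\alpha|_{V'}$. Lemma \ref{lem jets}(a) and \eqref{eq closure} then give
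\[
O_N(v')\subset\overline{O_N(h(w))}\subset\overline{O_N}.
\]
So $h^{-1}(Z)$ lies over the closed subset $K(O_N)$ of $V$, for every $N$. For large $N$, the stratum $D$ is open in $K(O_N)$. Hence $K(O_N)$ contains no generization of $\delta$ other than $\delta$, as required.

Since $\alpha(\delta)\in Z$, Lemma \ref{lem trapped} gives $\beta(\delta)\in Z$. Thus $z=\beta(v)$ lies in $Z$, and $O_N(z)\subset\overline{O_N}$ by \eqref{eq closure}. On the other hand, $\beta$ is primitive and $f\beta=f\alpha$, so $O_N\subset\overline{O_N(z)}$ by Lemma \ref{lem jets}(a). Therefore $O_N(z)=O_N$ for all $N$, and $z$ has the same type as $\alpha(v)$. The stratum $A$ is closed in the locus of points of this type, and $z$ lies in the closure of $A$. So $z\in A$.
\end{proof}

Theorem \ref{thm rigidity} is the special case in which $\alpha$ is \'etale.

\section{Proofs of the main results}\label{sec proofs}

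Let $X$ and $f\colon X\rat B$ be as in Section \ref{sec rigidity}. Let $Y$ be a smooth projective variety of the same dimension $n$, and let
\[
\theta\colon\cL(X)\xrightarrow{\ \simeq\ }\cL(Y)
\]
be an isomorphism. By (L1), an isomorphism of the sheaves $\cS$ or $\pi_0^{\A^1}$ provides such a $\theta$. So does an isomorphism $X\simeq Y$ in $\cH(k)$. In that case the equality of dimensions is automatic, since Chow groups are representable in $\cH(k)$ and $\dim X$ is the largest $i$ with $\mathrm{CH}^i(X)\neq0$.

\begin{definition}
A \emph{chart} for $\theta$ is an \'etale morphism $p\colon V\to X$ together with a morphism $\varphi\colon V\to Y$ such that $[\varphi]=\theta[p]$.
\end{definition}

Since $Y\to\cL(Y)$ is an epimorphism, there is a chart in which $p$ is a Nisnevich cover. In the same way, we fix a chart $q\colon V'\to Y$, $\psi\colon V'\to X$ for $\theta^{-1}$ in which $q$ is a Nisnevich cover.

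\begin{lemma}\label{lem base}
There is a unique dominant rational map $g\colon Y\rat B$ with the following property. Let $F/k$ be finitely generated, and let $\alpha\in X(F)$ and $\beta\in Y(F)$ satisfy $\theta[\alpha]=[\beta]$. Then $\alpha$ is horizontal for $f$ if and only if $\beta$ is horizontal for $g$, and in this case $f\alpha=g\beta$.
\end{lemma}

\begin{proof}
Let $\xi\in X(k(X))$ be the generic point. Represent $\theta[\xi]$ by a point of $Y(k(X))$, and lift that point to $\xi'\in V'(k(X))$. Then $\psi\xi'\sim\xi$, so $\psi\xi'$ is horizontal by Lemma \ref{lem horizontal}. As $X_\eta$ is stable under generization, $\psi$ is horizontal on at least one component of $V'$. On $V'\times_YV'$ we have $\psi\,\mathrm{pr}_1\sim\psi\,\mathrm{pr}_2$. Lemma \ref{lem horizontal} therefore shows that $\psi$ is horizontal on every component and that $f\psi\,\mathrm{pr}_1=f\psi\,\mathrm{pr}_2$. Since $q$ has a rational section, $f\psi=gq$ for a dominant rational map $g\colon Y\rat B$. This equation is forced by the stated property, which gives uniqueness.

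Consider the morphism
\[
(\psi,gq)\colon q^{-1}(Y_\eta)\to X\times\Spec k(B).
\]
Its source is reduced, and it sends the generic points into the closed subscheme $X_\eta$. So it factors through $X_\eta$. Now suppose that $\beta$ is horizontal, and lift it to $\beta'\in V'(F)$. Then $\psi\beta'$ is horizontal and $f\psi\beta'=g\beta$. Since $\alpha\sim\psi\beta'$, the point $\alpha$ is horizontal and $f\alpha=g\beta$.

The same construction, applied to $\theta^{-1}$ and $g$, yields a map $f'\colon X\rat B$ with $g\varphi=f'p$ on a covering chart, where $\varphi$ is horizontal. By the previous paragraph $g\varphi=fp$, so $f'=f$. The remaining implication follows by symmetry.
\end{proof}

\begin{proposition}\label{prop charts}
For every chart $(p,\varphi)$, the morphism $\varphi$ is faithful with respect to $g$, and $g\varphi=fp$. There is a homeomorphism $\Sigma(f)\to\Sigma(g)$ which, for every chart and every $v\in V(k)$, sends the stratum of $p(v)$ to the stratum of $\varphi(v)$.
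\end{proposition}

\begin{proof}
By Lemma \ref{lem base}, $\varphi$ is horizontal and $g\varphi=fp$. Let $v\in V(k)$, and put $x=p(v)$ and $y=\varphi(v)$. Choose $v'\in V'(k)$ over $y$ and put $z=\psi(v')$. On $V\times_YV'$, the morphism $\psi\,\mathrm{pr}_2$ is equivalent to the \'etale morphism $p\,\mathrm{pr}_1$. It is therefore primitive by Lemma \ref{lem primitive}, and by Theorem \ref{thm rigidity}
\begin{equation}\label{eq round trip}
\text{$x$ and $z$ lie in the same stratum.}
\end{equation}

Let $\mathbf f_x$, $\mathbf g_y$ and $\mathbf f_z$ be reduced tuples at the three points. As $p^*\mathbf f_x$ and $q^*\mathbf g_y$ are reduced, there are functions $a$ and $b$, regular at $v$ and $v'$, with
\[
\varphi^*\mathbf g_y=a\cdot p^*\mathbf f_x,\qquad \psi^*\mathbf f_z=b\cdot q^*\mathbf g_y.
\]
Near $(v,v')$, the tuple $(\psi\,\mathrm{pr}_2)^*\mathbf f_z$ is then divisible by $\mathrm{pr}_1^*a\cdot\mathrm{pr}_2^*b$. It is also reduced, so $a(v)b(v')\neq0$. Thus $\varphi$ and $\psi$ are primitive near $v$ and $v'$. Lemma \ref{lem jets}(a) and \eqref{eq round trip} give
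\[
\overline{O_N(x)}\subset\overline{O_N(y)}\subset\overline{O_N(z)}=\overline{O_N(x)}
\]
for all $N$. By Lemma \ref{lem jets}(c), $f$ and $g$ have the same type at $x$ and $y$. So $\varphi$ is faithful.

Let $(p_1,\varphi_1)$ and $(p_2,\varphi_2)$ be charts, and let $v_i\in V_i(k)$ lie over $x$. The pullbacks of $\varphi_1$ and $\varphi_2$ to $V_1\times_XV_2$ are faithful and equivalent. By Proposition \ref{prop rigidity} for $g$, the points $\varphi_1(v_1)$ and $\varphi_2(v_2)$ lie in the same stratum. We obtain a well-defined map $X(k)\to\Sigma(g)$. It is continuous, because for a covering chart the map $V(k)\to X(k)$ is open and surjective.

Let $A$ be a stratum of $f$. Being faithful, $\varphi$ sends each connected component of $p^{-1}(A)$ into a single stratum of $g$. Our map is therefore locally constant on $A$, hence constant, and it descends to a continuous map $\Sigma(f)\to\Sigma(g)$. By \eqref{eq round trip} and its counterpart for $Y$, the map constructed from $\theta^{-1}$ is its inverse.
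\end{proof}

\subsection*{Proof of Theorem \ref{thm main}}
Lemma \ref{lem base} and Proposition \ref{prop charts} give $g$, the homeomorphism and (a). The assignment $f\mapsto g$ is a bijection between dominant rational maps from $X$ and from $Y$ to $B$, and it commutes with composition with dominant rational maps between non-uniruled varieties. In characteristic $0$, the MRC fibration is the universal dominant rational map to a non-uniruled variety \cite{GHS}. This proves (d). So far we have used only $\theta$.

For (b), assume that $\theta$ comes from an isomorphism in $\cH(k)$, and use it to identify $\cL(X)$ and $\cL(Y)$ with one sheaf $\cG$. Let $A\subset X$ be a stratum or an open union of strata, and let $A'\subset Y$ correspond to it. We will show that the equivalence can be realized inside a smaller category, on which taking the preimage of $A\sqcup A'$ is a functor.

Let $\cD$ be the category of pairs $(W,s)$ with $W\in Sm/k$ and $s\in\cG(W)$. Let $\cC\subset\cD$ be the full subcategory of pairs such that $s$ is the class of a \emph{smooth} morphism $W\to X\sqcup Y$. It contains $X$ and $Y$, and any object of $\cD$ that is smooth over an object of $\cC$ lies in $\cC$. In the $\infty$-category of presheaves of spaces on $\cC$ or on $\cD$, call a map \emph{basic} if it is a projection $W\times\A^1\to W$ or the inclusion of the sieve generated by a Nisnevich cover of $W$. Let $\cH(\cC)$ and $\cH(\cD)$ be the localizations at the basic maps.

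\medskip
\noindent{\bf Claim 1:} \emph{$X$ and $Y$ are isomorphic in $\cH(\cC)$.}

Presheaves on $\cD$ are the same as presheaves $E$ on $Sm/k$ with a map to $\cG$. Since $\cG$ is an $\A^1$-invariant Nisnevich sheaf, $E\to\cG$ is local for the basic maps if and only if $E$ is an $\A^1$-invariant Nisnevich sheaf of spaces. So the localization of $X\to\cG$ is $L_{\A^1}X\to\cG$, and likewise for $Y$. The given equivalence $L_{\A^1}X\simeq L_{\A^1}Y$ lies over $\cG$ by the choice of $\theta$. Hence $X\simeq Y$ in $\cH(\cD)$.

Restriction of presheaves from $\cD$ to $\cC$ preserves limits and colimits. The base change of a basic map along a morphism from an object of $\cC$ restricts to a basic map on $\cC$. Since colimits of presheaves are stable under base change, the restriction of any basic map is a colimit of basic maps. Restriction therefore induces a functor $\cH(\cD)\to\cH(\cC)$, which proves the claim.

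\medskip
\noindent{\bf Claim 2:} \emph{For $(W,s)\in\cC$, the subset $h^{-1}(A\sqcup A')$ is the same for all morphisms $h\colon W\to X\sqcup Y$ of class $s$, smooth or not.}

Let $h_0$ be a smooth morphism of class $s$ and let $w\in W(k)$. By symmetry, assume that $h_0(w)\in X$. Choose an \'etale neighbourhood $p\colon V\to X$ of $h_0(w)$ and a lift $\sigma\colon V\to W$ of $p$ through $w$, with $V$ connected. If $h(w)\in X$, then $h\sigma\sim p$, and Theorem \ref{thm rigidity} shows that $h(w)$ and $h_0(w)$ lie in the same stratum. If $h(w)\in Y$, then $(p,h\sigma)$ is a chart, and Proposition \ref{prop charts} shows that they lie in corresponding strata. This proves the claim.

\medskip
Put $\Phi(W,s)=h_0^{-1}(A\sqcup A')$, a smooth locally closed subscheme of $W$. For a morphism $m\colon W'\to W$ in $\cC$, Claim 2 applied to $h_0m$ shows that $\Phi(W')=m^{-1}\Phi(W)$ as sets. As $\Phi(W')$ is reduced, $m$ restricts to $\Phi(W')\to\Phi(W)$. So $\Phi$ is a functor $\cC\to Sm/k$. If $m$ is smooth, then $\Phi(W')=W'\times_W\Phi(W)$ as schemes. Hence $\Phi$ preserves $\A^1$-projections, Nisnevich covers and their \v Cech nerves. Its colimit-preserving extension to presheaves thus induces a functor $\cH(\cC)\to\cH(k)$. This functor sends $X$ to $A$ and $Y$ to $A'$, so (b) follows from Claim 1.

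Finally, let $f$ be a morphism. By (a), the reduced tuples of $g$ have no zeros, so $g$ is a morphism. Again by (a), the smooth loci $A$ of $f$ and $A'$ of $g$ are corresponding open unions of strata. For $(W,s)\in\cC$, the composite $(f\sqcup g)\circ h\colon W\to B$ is the same for all $h$ of class $s$, by Lemmas \ref{lem horizontal} and \ref{lem base}. Taking $h=h_0$ shows that it is smooth on $\Phi(W)$. So $\Phi$ lifts to a functor $\cC\to Sm/B$, and the same argument gives $A\simeq A'$ in $\cH(B)$. This proves (c). \qed

\subsection*{Proof of Theorem \ref{thm applications}}
(a) Let $f\colon X\to B$ be the given morphism and let $g\colon Y\to B$ correspond to it. Smoothness and flatness are \'etale local on the source, so they pass from $f$ to $g$. The statement on fibres follows from Theorem \ref{thm main}(c) by pulling back to a point of $B$.

Suppose that $f$ is a Mori fibre space. Then $B$ is normal, $\rho(X)=\rho(B)+1$, and the general fibre is Fano, hence rationally connected. So $f$ is the MRC fibration of $X$, and $g$ is that of $Y$. In particular $g_*\cO_Y=\cO_B$. Since $\Pic(X)\simeq\Pic(Y)$, and the Picard number is the rank of the quotient of $\Pic$ by its maximal divisible subgroup, we have $\rho(Y)=\rho(B)+1$. So $g$ has relative Picard number $1$. The divisor $-K_Y$ is positive on a free rational curve in a general fibre, and is therefore $g$-ample.

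(b) Abelian varieties are $\A^1$-invariant sheaves. By (L1), $\theta$ identifies morphisms from $X$ and from $Y$ to abelian varieties. So $X$ and $Y$ have the same Albanese variety, from which all their one-forms are pulled back. The Albanese image $B$ of $X$ contains no rational curves. If $f\colon X\to B$ is the Albanese morphism, then the equation $f\psi=gq$ shows that $g$ is the Albanese morphism of $Y$. Now apply Theorem \ref{thm main}(a).

(c) If $X$ is not uniruled, take $f=\mathrm{id}_X$. Then $g\colon Y\to X$ is \'etale, the strata of $f$ and $g$ are points, and $g$ induces the bijection $\Sigma(g)\to\Sigma(f)$. So $g$ is an isomorphism. If the MRC fibration has relative dimension $1$, then $X_\eta$ and $Y_\eta$ are conics over $k(B)$. The charts give each of them a point over the function field of the other. By Witt's theorem on function fields of conics, they are isomorphic. \qed

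\subsection*{Proof of Theorem \ref{thm representable}}
Assume (i), and let $f\colon X\to B=\cL(X)$ be the canonical morphism. It is an epimorphism of sheaves, so $B$ is proper and $f$ has a section $\sigma\colon B'\to X$ over a Nisnevich cover $B'\to B$. Since $B$ is $\A^1$-invariant, it contains no rational curves. In particular, Section \ref{sec rigidity} applies to $f$, viewed as a rational map to a projective model of $B$.

On $X\times_BB'$, the surjective \'etale morphism $\mathrm{pr}_1$ is equivalent to $\sigma\,\mathrm{pr}_2$. By Theorem \ref{thm rigidity}, every closed point of $X$ has the same type as a point in the image of $\sigma$. At such a point the differential of $f$ is surjective. So $f$ is smooth.

Let $b\in B$ and let $F/\kappa(b)$ be finitely generated. The set $X_b(F)$ is nonempty because $f$ is an epimorphism. By (L2), any two of its points are $R$-equivalent in $X$. A chain joining them lies in the fibre, since $B$ is $\A^1$-invariant. So $X_b$ is $\A^1$-connected by \cite[Corollary 2.4.4]{AM}, and (ii) holds.

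For the converse we prove the following statement. \emph{Let $T$ be a noetherian essentially smooth $k$-scheme of finite dimension, let $P\in Sm/T$ have $\A^1$-connected fibres, and let $\cG$ be an $\A^1$-invariant sheaf of sets on $Sm/T$. Then $\cG(T)\to\cG(P)$ is bijective.}

We argue by induction on $\dim T$. Both sides are the global sections of Zariski sheaves on $T$. Passing to stalks, we may assume that $T$ is local. Let $i\colon t\to T$ be the closed point and let $U$ be its complement. By the localization theorem \cite[\S3, Theorem 2.21]{MV}, the homotopy pushout of $U\leftarrow P_U\to P$ in $\cH(T)$ is $Q=i_*L_{\A^1}P_t$. Hence
\[
\Hom_{\cH(T)}(Q,\cG)=\cG(U)\times_{\cG(P_U)}\cG(P)=\cG(P),
\]
where the second equality is the induction hypothesis. The stalk of $Q$ at a henselian local scheme $W$ is the value of $L_{\A^1}P_t$ on $W_t$, which is henselian local or empty. So the sheaf $\pi_0(Q)$ is trivial, and $\Hom_{\cH(T)}(Q,\cG)=\cG(T)$. This proves the statement.

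Now assume (ii), and call the morphism $f$. As $B$ is $\A^1$-invariant, $f$ induces $\bar f\colon\cL(X)\to B$. Apply the statement to $X\to B$ and the restriction of $\cL(X)$ to $Sm/B$. It shows that the epimorphism $X\to\cL(X)$ equals $\sigma f$ for some $\sigma\colon B\to\cL(X)$. Then $\sigma\bar f$ is the identity. So is $\bar f\sigma$, because $f$ is faithfully flat. Thus $\cL(X)=B$.

Finally, suppose that $\cS(X)$ or $\pi_0^{\A^1}(X)$ is a smooth variety $B$. Then $B$ is proper, and (L1) and (L2) give $B(k)=\cL(X)(k)=\cL(B)(k)=B(k)/R$. So $B$ contains no rational curves, and $\cL(X)=\cL(B)=B$. \qed

\begin{remark}
Two examples show how much information Theorem \ref{thm main} recovers. Let $k$ have characteristic $0$, and let $c$ be a closed point of a smooth projective curve $C$ of positive genus.
\begin{enumerate}
\item Let $P(u_1,\dots,u_d)$ be any polynomial with $P(0)=0$ and an isolated critical point at the origin. Let $t$ be an \'etale coordinate on a neighbourhood $C^\circ$ of $c$, vanishing at $c$. The hypersurface $vw+P(u)=t$ in $\A^{d+2}\times C^\circ$ is smooth and birational to $\PP^{d+1}\times C$. If $X$ is a smooth projective compactification, then the MRC fibration of every smooth projective variety $\A^1$-weakly equivalent to $X$ has a critical point of analytic type $vw+P(u)$. This includes all the continuous moduli of that singularity.
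\item Let $Z\subset\PP^m$ be a smooth hypersurface with $m\geq2$, and let $X_Z$ be the blowup of $C\times\PP^m$ along $\{c\}\times Z$. The critical locus of $X_Z\to C$ is a single stratum, isomorphic to $Z$. So if $X_Z$ and $X_{Z'}$ are $\A^1$-weakly equivalent, then so are $Z$ and $Z'$. If moreover $\deg Z\geq m+1$, then $Z$ and $Z'$ are isomorphic by Theorem \ref{thm applications}(c).
\end{enumerate}
\end{remark}

\end{document}
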